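\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PM}{pm}

\title{The number of matching polynomials and rook polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The matching polynomial of a graph records how many matchings it has of each size. How many different matching polynomials are there among graphs on $n$ vertices? We prove that the answer is $2^{\Theta(n^2)}$. More precisely, there are at least $2^{(1/4-o(1))n^2}$ of them, which is roughly the square root of the number of all graphs. Similarly, boards inside an $n\times n$ square have at least $2^{(1/2-o(1))n^2}$ different rook polynomials. The main tool is a small gadget which makes it possible to recover, from an ordinary matching polynomial, the numbers of matchings that cover a prescribed set of vertices.
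\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ on $n$ vertices, let $r_k(G)$ be the number of matchings with $k$ edges. The \emph{matching polynomial} of $G$ is
\[
\mu_G(x)=\sum_{k\ge0}(-1)^kr_k(G)x^{n-2k}.
\]
It is one of the classical graph polynomials, with origins in the monomer--dimer model of statistical physics (see \cite{HL72,LP86}). For bipartite graphs it carries the same information as the \emph{rook polynomial} $\sum_kr_k(G)x^k$.

A basic question about any graph polynomial is how well it tells graphs apart. Bollob\'as, Pebody and Riordan~\cite{BPR00} conjectured that almost all graphs are determined by their chromatic polynomial, and van Dam and Haemers~\cite{vDH03} suggested that the same holds for the characteristic polynomial. Noy's survey~\cite{Noy03} treats these alongside the matching polynomial, for which, to our knowledge, it is not known whether almost all graphs are determined.

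For a polynomial to determine almost all graphs, it must at least take very many values. Koval and Kwan~\cite{KK} asked for lower bounds on the number of characteristic polynomials, and explained how to obtain exponential ones. Exponential lower bounds on the number of chromatic polynomials were proved by Agol and Krushkal~\cite{AK} and by Miyazaki, Pohoata and Zheng~\cite{MPZ}. Here we consider the corresponding problem for matchings.

\begin{question}\label{qu:main}
How many different matching polynomials do the graphs on $n$ vertices have?
\end{question}

The trivial upper bound is $2^{\binom n2}$. In the other direction, Foata and Sch\"utzenberger~\cite{FS70} showed that different Ferrers boards with strictly increasing row lengths have different rook polynomials, which gives a lower bound of $2^{\lfloor n/2\rfloor}$. An exponential bound also follows from the theorem of Brualdi and Newman~\cite{BN65} that every integer between $0$ and $2^{n-1}$ is the permanent of an $n\times n$ zero-one matrix. Note that no argument about a single coefficient can go beyond $2^{O(n\log n)}$, since $r_k(G)\le n!$. We do not know of any earlier bound beyond this scale.

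Our first result determines the order of magnitude of the exponent.

\begin{theorem}\label{thm:graphs}
The graphs on $n$ vertices have at least $2^{(1/4-o(1))n^2}$ different matching polynomials. In particular, the answer to Question~\ref{qu:main} is $2^{\Theta(n^2)}$.
\end{theorem}

That is to say, the number of matching polynomials is at least about the square root of the number of graphs. Our second result says the same for bipartite graphs. A \emph{board} is a bipartite graph whose two sides are designated as \emph{rows} and \emph{columns}, so there are $2^{n^2}$ boards with $n$ given rows and $n$ given columns.

\begin{theorem}\label{thm:boards}
The boards with $n$ rows and $n$ columns have at least $2^{(1/2-o(1))n^2}$ different rook polynomials.
\end{theorem}

If $B$ is a bipartite graph on $n$ vertices, then the chromatic polynomial of its complement is $\sum_kr_k(B)\,q(q-1)\cdots(q-n+k+1)$. So Theorem~\ref{thm:boards} has the following consequence, to be compared with the bound $2^{(n-2)/2}$ proved in \cite{MPZ} for unrestricted graphs.

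\begin{corollary}
The $n$-vertex graphs whose vertex set is a union of two cliques have at least $2^{(1/8-o(1))n^2}$ different chromatic polynomials.
\end{corollary}

\subsection{Further directions}
We do not determine the constant in the exponent: in both theorems it is half of the trivial upper bound. We expect the upper bound to be the truth.

\begin{conjecture}\label{conj:sharp}
The graphs on $n$ vertices have $2^{(1/2-o(1))n^2}$ different matching polynomials.
\end{conjecture}

The constant $1/4$ is a natural limit for our approach. We store information in the edges of a graph with a unique perfect matching, and such a graph has at most $n^2/4$ edges (see \cite{LP86}). Also, our graphs are only shown to have different polynomials \emph{from each other}. It would be interesting to know whether $2^{\Omega(n^2)}$ graphs are determined by their matching polynomial among all graphs.

\subsection{Organisation of the paper}
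Section~\ref{sec:outline} describes the strategy and states the four lemmas on which it rests. Section~\ref{sec:prelim} contains two classical tools. The lemmas are proved in Sections~\ref{sec:forcing}, \ref{sec:decode} and~\ref{sec:gadget}, and they are combined in Section~\ref{sec:finish}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $(t)_j=t(t-1)\cdots(t-j+1)$, with $(t)_0=1$. The number of perfect matchings of $G$ is $\PM(G)$. A matching \emph{misses} the vertices that it does not cover. For a board $B$, we define
\[
p_B(t)=\sum_M(t)_{u(M)},
\]
where $M$ ranges over the matchings of $B$ and $u(M)$ is the number of rows missed by $M$. Once the number of rows is fixed, $p_B$ and the rook polynomial of $B$ determine each other.

When we say that one quantity \emph{determines} another, all vertex sets and parameters are regarded as fixed, and only the edge set of the graph in question varies.

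\section{Proof outlines}\label{sec:outline}

We will take a graph $G$ from a large family and attach a small number of vertices to it, in such a way that $G$ can be read off from the resulting matching polynomial. There are three steps.

\subsection{Forcing vertices to be matched}
Perfect matchings are flexible enough to simulate arithmetic, as is familiar from the work of Valiant~\cite{Val79}. However, they only account for one coefficient of the matching polynomial. The other coefficients count matchings which may miss vertices anywhere in the graph, and these are much harder to control. Our key lemma gives access to many numbers, each of which counts matchings that miss vertices only in a place of our choosing.

\begin{lemma}\label{lem:force-graph}
Fix a finite set $V$ and a subset $W\subseteq V$ of size $m\ge1$. For a graph $F$ on $V$, let $c_i(F)$ be the number of matchings which cover $V\setminus W$ and miss exactly $i$ vertices of $W$. Then one can extend each such $F$ to a graph $F^+$ with $6m+2$ additional vertices, such that $\mu_{F^+}$ determines $c_0(F),\dots,c_m(F)$.
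\end{lemma}

Crucially, the number of new vertices depends only on $|W|$. There is also a version which preserves bipartiteness.

\begin{lemma}\label{lem:force-board}
Fix sets of rows and columns, and a set $W$ of $m\ge1$ rows. For a board $F$ on these rows and columns, let $c_i'(F)$ be the number of matchings which cover every row outside $W$ and miss exactly $i$ rows of $W$. Then one can extend each such $F$ to a board $F^+$ with $2m$ additional rows and $3m+1$ additional columns, such that $p_{F^+}$ determines $c_0'(F),\dots,c_m'(F)$.
\end{lemma}

In both proofs, the polynomial of $F^+$ is a sum with one term for each matching of $F$. In a suitable basis each term factorises, and we choose the new edges so that all unwanted terms vanish at certain integers.

\subsection{Reconstructing a layered graph}
Next we describe the graphs that carry the information.

\begin{definition}
Fix integers $K\ge2$ and $L\ge1$. For $x\in\{\pm1,\dots,\pm K\}$ let $V_x=\{x\}\times[L]$, and let $V$ be the union of these $2K$ sets. A vertex $v=(x,i)$ has \emph{level} $x$, and its \emph{mirror image} is $\bar v=(-x,i)$. The \emph{weight} of a pair of vertices is the sum of their levels. A pair is \emph{free} if its levels are different and its weight is positive.

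A \emph{layered graph} is a graph on $V$ whose edges are all the \emph{mirror edges} $v\bar v$, together with an arbitrary set of free pairs. It is a \emph{layered board} if every edge joins a positive level to a negative level.
\end{definition}

There are $K(K-1)$ pairs of different levels with positive sum, and $\binom K2$ of them have opposite signs. So there are $2^{K(K-1)L^2}$ layered graphs and $2^{K(K-1)L^2/2}$ layered boards.

\begin{definition}\label{def:readings}
For a layered graph $G$ and sets $S,T\subseteq V$, let
\[
Z_G(S,T)=\sum_{u\in S,\ v\in T,\ u\ne v}\PM(G-\bar u-\bar v).
\]
A \emph{scheme} consists of integers $m\ge2$ and $\ell,h\ge1$, and subsets $S_1,\dots,S_m,T_1,\dots,T_\ell$ of $V$. Its \emph{readings} on $G$ are the integers
\[
Y_a=\sum_{b=1}^{\ell}(h+1)^{b-1}h^{\ell-b}\,Z_G(S_a,T_b)\qquad(a\in[m]).
\]
The scheme is \emph{bipartite} if each $S_a$ only has vertices of negative level, and each $T_b$ only has vertices of positive level.
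\end{definition}

\begin{lemma}\label{lem:decode}
For every $\eps>0$ there is an integer $h\ge1$ such that the following hold whenever $K\ge2$ and $L$ is a positive multiple of $h$.
\begin{enumerate}
\item There is a scheme with this $h$, and with $m\le2\eps KL$ and $\ell\le\eps KL$, whose readings determine every layered graph.
\item There is a bipartite scheme with this $h$, and with $m,\ell\le\eps KL$, whose readings determine every layered board.
\end{enumerate}
\end{lemma}

Roughly speaking, $Z_G(S,T)$ counts the edges between $S$ and $T$, up to an error that depends only on edges of smaller weight. This lets us recover the edges in order of weight. A coin-weighing argument keeps the number of sets small.

\subsection{Computing the readings}
Finally, we need to express the readings in terms of the numbers supplied by Lemmas~\ref{lem:force-graph} and~\ref{lem:force-board}.

\begin{lemma}\label{lem:gadget}
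Fix a scheme. One can extend each layered graph $G$ to a graph $F$, by adding a fixed set of at most $6m+2\ell+2h$ vertices, such that the following hold.
\begin{enumerate}
\item For a fixed set $W$ of $2m-1$ vertices, the numbers $c_i(F)$ determine the readings on $G$.
\item If the scheme is bipartite and $G$ is a layered board, then $F$ is a board with at most $KL+3m+\ell+h$ rows and at most $KL+3m+\ell+h-1$ columns. For a fixed set of $m$ rows, the numbers $c_i'(F)$ determine the readings on $G$.
\end{enumerate}
\end{lemma}

\section{Preliminaries}\label{sec:prelim}

We will repeatedly use the factorisation theorem of Goldman, Joichi and White~\cite{GJW75}, whose proof is short enough to recall.

\begin{fact}\label{fact:ferrers}
If the rows of a board $B$ have nested neighbourhoods $N_1\subseteq\dots\subseteq N_\rho$, then
\[
p_B(t)=\prod_{s=1}^{\rho}\bigl(t+|N_s|-s+1\bigr).
\]
\end{fact}

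\begin{proof}
For an integer $t\ge\rho$, add $t$ columns adjacent to all the rows. Both sides count the matchings that cover every row. On the left we first choose the edges inside $B$, and on the right we match the rows in order.
\end{proof}

We also need a weak form of the known bounds for coin-weighing, due to Erd\H os and R\'enyi~\cite{ER63} and Lindstr\"om~\cite{Lin65}. We include the standard probabilistic proof. It uses the Erd\H os--Littlewood--Offord theorem~\cite{Erd45}: if a real vector $z$ has $s\ge1$ nonzero entries and $I$ is a uniformly random set of indices, then
\begin{equation}\label{eq:ELO}
\mathbb P\Bigl[\sum_{i\in I}z_i=0\Bigr]\le\binom{s}{\lfloor s/2\rfloor}2^{-s}\le\min\{1/2,\,s^{-1/2}\}.
\end{equation}

\begin{lemma}\label{lem:coins}
For all $d\ge1$ and $\eps>0$, there are an integer $\beta\ge1$ and a family of at most $\eps\beta$ subsets of $[\beta]$, such that every vector in $\{0,\dots,d\}^\beta$ is determined by its sums over these subsets.
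\end{lemma}

\begin{proof}
Take $r=\lfloor\eps\beta\rfloor$ independent uniformly random subsets. It suffices that no nonzero $z\in\{-d,\dots,d\}^\beta$ has all $r$ sums equal to zero. Apply \eqref{eq:ELO}, separating the vectors with at most $\sqrt\beta$ nonzero entries from the rest. The expected number of such $z$ is at most
\[
(2d\beta+1)^{\sqrt\beta}\,2^{-r}+(2d+1)^\beta\,\beta^{-r/4},
\]
which is less than $1$ for large $\beta$.
\end{proof}

\section{Forcing vertices to be matched}\label{sec:forcing}

In this section we prove Lemmas~\ref{lem:force-graph} and~\ref{lem:force-board}. We begin with the version for boards, where the idea is easiest to see.

\begin{proof}[Proof of Lemma~\ref{lem:force-board}]
Let $U$ be the set of rows outside $W$. Add a set $C$ of $3m+1$ new columns, and fix a subset $C_0\subseteq C$ of size $m$. Add $m$ new rows with neighbourhood $C_0$, and $m$ new rows with neighbourhood $C$. Finally, join every row of $U$ to all of $C$. This defines $F^+$.

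A matching of $F^+$ consists of a matching $M$ of $F$, together with a matching of the board $B_M$ induced by the new rows, the rows missed by $M$, and the columns in $C$. Hence $p_{F^+}=\sum_Mp_{B_M}$.

Suppose that $M$ misses $i$ rows of $W$ and $j$ rows of $U$. Then $B_M$ has nested neighbourhoods: $i$ rows have degree $0$, then $m$ rows have degree $m$, and then $m+j$ rows have degree $3m+1$. By Fact~\ref{fact:ferrers},
\[
p_{B_M}(t)=(t)_i\,(t+m-i)_m\,(t+2m+1-i)_{m+j}.
\]
Fix $i_0\in\{0,\dots,m\}$ and let $\tau=i_0-i$, so $|\tau|\le m$. Then
\[
p_{B_M}(i_0-m-1)=(i_0-m-1)_i\,(\tau-1)_m\,(\tau+m)_{m+j}.
\]
The second factor vanishes if $1\le\tau\le m$, and the third vanishes if $-m\le\tau\le j-1$. So only the matchings with $\tau=j=0$ contribute, and
\[
p_{F^+}(i_0-m-1)=(i_0-m-1)_{i_0}\,(-1)_m\,m!\cdot c_{i_0}'(F).
\]
The coefficient of $c_{i_0}'(F)$ is nonzero, because $i_0-m-1<0$.
\end{proof}

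For general graphs, we replace Fact~\ref{fact:ferrers} by a factorisation of the following transform. It is a Mellin transform against a Gaussian weight, and is related to Godsil's integral formula~\cite{God81} for perfect matchings in the complement of a graph.

Let $\gamma(s)=2^{s/2-1}\Gamma(s/2)$. This function is meromorphic, it satisfies $\gamma(s+2)=s\gamma(s)$, and its only poles are simple poles at $0,-2,-4,\dots$. The residue at $0$ is $1$. For a polynomial $f(x)=\sum_jf_jx^j$, define the meromorphic function
\[
\Lambda_s(f)=\sum_jf_j\,\gamma(s+j).
\]
Also, define operators on polynomials by $\mathsf Xf=xf$ and $\mathsf Df=xf-f'$.

\begin{fact}\label{fact:operators}
Adding an isolated vertex to a graph applies $\mathsf X$ to its matching polynomial, and adding a vertex adjacent to all other vertices applies $\mathsf D$. Moreover, for every polynomial $f$,
\[
\Lambda_s(\mathsf Xf)=\Lambda_{s+1}(f),\qquad\Lambda_s(\mathsf Df)=(s-1)\Lambda_{s-1}(f).
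\]
\end{fact}

\begin{proof}
The statements about $\mathsf X$ are immediate. Adding a vertex adjacent to everything changes $\mu_G$ to $x\mu_G-\sum_v\mu_{G-v}$. We have $\sum_v\mu_{G-v}=\mu_G'$, since each matching is counted once for every vertex that it misses. Finally,
\[
\Lambda_s(\mathsf Dx^j)=\gamma(s+j+1)-j\gamma(s+j-1)=(s-1)\gamma(s+j-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:force-graph}]
Let $U=V\setminus W$, and consider the word
\[
\mathsf T=\mathsf X^{m+1}\,\mathsf D^{m}\,\mathsf X^{m}\,\mathsf D^{2m+1}\,\mathsf X^{m}
\]
of length $6m+2$. To build $F^+$, read this word from right to left and add one vertex for each letter. For a letter $\mathsf X$, we add no edges. For a letter $\mathsf D$, we join the new vertex to all of $U$ and to all earlier new vertices. No new vertex is joined to $W$.

A matching of $F^+$ consists of a matching $M$ of $F$, together with a matching of new edges that is disjoint from $M$. Write $i(M)$ and $j(M)$ for the numbers of vertices that $M$ misses in $W$ and in $U$. By Fact~\ref{fact:operators},
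\[
\mu_{F^+}=\sum_M(-1)^{|M|}\,x^{i(M)}\,\mathsf T\bigl(x^{j(M)}\bigr).
\]
The same fact gives $\Lambda_s(\mathsf D^rf)=(s-1)_r\Lambda_{s-r}(f)$. Working through $\mathsf T$ from left to right, we obtain $\Lambda_s(\mathsf Tf)=g(s)\Lambda_s(f)$, where
\[
g(s)=(s+m)_m\,(s+m)_{2m+1}=s\prod_{k=1}^m(s+k)^2(s-k).
\]
Therefore
\begin{equation}\label{eq:mellin}
\Lambda_s(\mu_{F^+})=\sum_M(-1)^{|M|}\,g\bigl(s+i(M)\bigr)\,\gamma\bigl(s+i(M)+j(M)\bigr).
\end{equation}

Fix $i_0\in\{0,\dots,m\}$ and let $s\to-i_0$. Consider the term for $M$, and write $\sigma=i(M)-i_0$, so $|\sigma|\le m$.
\begin{itemize}
\item If $\sigma<0$, then $g$ has a double zero at $\sigma$, while the poles of $\gamma$ are simple. So the term tends to $0$.
\item If $\sigma\ge0$ and $\sigma+j(M)>0$, then $g(\sigma)=0$ and $\gamma$ has no pole at $\sigma+j(M)$. Again the term tends to $0$.
\item If $\sigma=j(M)=0$, then the term tends to $(-1)^{|M|}g'(0)=(-1)^{|M|+m}(m!)^3$.
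\end{itemize}
The matchings in the last case are exactly those counted by $c_{i_0}(F)$, and they all have the same size. So the limit of \eqref{eq:mellin} has absolute value $(m!)^3c_{i_0}(F)$.
\end{proof}

\section{Reconstructing a layered graph}\label{sec:decode}

In this section we prove Lemma~\ref{lem:decode}. For a layered graph $G$ and an integer $w\ge1$, let $G_{<w}$ be the layered graph formed by the edges of $G$ of weight less than $w$. In particular, $G_{<1}$ consists of the mirror edges.

\begin{lemma}\label{lem:triangular}
Let $G$ be a layered graph, let $w\ge1$, and let $S\subseteq V_x$ and $T\subseteq V_y$. Write $e(S,T)$ for the number of pairs $(u,v)\in S\times T$ which are edges of $G$. Then
\[
Z_G(S,T)-Z_{G_{<w}}(S,T)=\begin{cases}0&\text{if }x+y<w,\\ e(S,T)&\text{if }x+y=w.\end{cases}
\]
\end{lemma}

\begin{proof}
Consider distinct $u\in S$ and $v\in T$. The levels of the vertices of $G-\bar u-\bar v$ sum to $x+y$, so the edges of any perfect matching of this graph have total weight $x+y$. Mirror edges have weight zero, and all other edges have positive weight. So if $x+y<w$, then every such matching lies in $G_{<w}$.

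Now suppose that $x+y=w$, and consider a perfect matching of $G-\bar u-\bar v$ which does not lie in $G_{<w}$. It must have one edge of weight $w$, with all its other edges being mirror edges. Since $x+y\ne0$, both $u$ and $v$ are present in $G-\bar u-\bar v$, but their mirror images are not. So the edge of weight $w$ is $uv$. Conversely, if $uv$ is an edge, then there is exactly one matching of this form. Summing over $u$ and $v$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
\textbf{Choosing the scheme.} Apply Lemma~\ref{lem:coins} with $d=1$ to obtain $\beta_1$ and a family $\mathcal S$. Apply it again with $d=\beta_1$ to obtain $\beta_2$ and a family $\mathcal T$. Let $h=\beta_1\beta_2$.

Split every $V_x$ into blocks of size $\beta_1$, and place a copy of $\mathcal S$ in each block. Let $S_1,\dots,S_m$ be the resulting sets. Separately, split every $V_y$ with $y>0$ into blocks of size $\beta_2$, and place a copy of $\mathcal T$ in each block. Let $T_1,\dots,T_\ell$ be the resulting sets, listed in nondecreasing order of level. Then $2\le m\le2\eps KL$ and $1\le\ell\le\eps KL$, and $e(S_a,T_b)\le h$ for all $a,b$.

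Suppose that we are given the readings on $G$. We recover $G_{<w}$ by induction on $w$. The graph $G_{<1}$ is known, so assume that we know $G_{<w}$; our task is to find the edges of weight $w$.

\medskip\noindent\textbf{Recovering edge counts.} Fix $a$, and say $S_a\subseteq V_x$. We go through the sets $T_b$ of level $w-x$ (if there are any) in increasing order of $b$, and find $e(S_a,T_b)$ and $Z_G(S_a,T_b)$ for each.

When we reach $b$, we know $Z_G(S_a,T_{b'})$ for all $b'<b$. Indeed, either $T_{b'}$ has level less than $w-x$, in which case Lemma~\ref{lem:triangular} applies, or it has already been processed. Subtract the corresponding terms from $Y_a$ and divide by $(h+1)^{b-1}$. The result is congruent to
\[
h^{\ell-b}Z_G(S_a,T_b)\equiv(-1)^{\ell-b}\bigl(Z_{G_{<w}}(S_a,T_b)+e(S_a,T_b)\bigr)\pmod{h+1},
\]
again by Lemma~\ref{lem:triangular}. As $0\le e(S_a,T_b)\le h$, this determines $e(S_a,T_b)$, and hence also $Z_G(S_a,T_b)$.

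\medskip\noindent\textbf{Recovering edges.} Consider levels $x<y$ with $x+y=w$, and note that $y>0$. For a set $S_a\subseteq V_x$, the vector $(e(S_a,\{v\}))_{v\in V_y}$ has entries in $\{0,\dots,\beta_1\}$, and we have just found its sums over all the sets $T_b\subseteq V_y$. By the choice of $\mathcal T$, this determines the vector.

So, for each $v\in V_y$, we know how many neighbours $v$ has in each $S_a\subseteq V_x$. By the choice of $\mathcal S$, this determines the neighbourhood of $v$ in $V_x$. We have now found all the edges of weight $w$, which completes the induction and proves (1).

For a layered board, we only need to consider levels $x<0<y$. So the same argument works using only the sets $S_a$ in negative levels. There are at least $2$ and at most $\eps KL$ of these, which proves (2).
\end{proof}

\section{A gadget that computes the readings}\label{sec:gadget}

In this section we prove Lemma~\ref{lem:gadget}. We obtain $F$ by attaching three pieces to $G$.

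\begin{itemize}
\item The \emph{first piece} supplies the coefficients in the readings. It has vertices $q_1,\dots,q_\ell$, a set $P$ of $h$ further vertices, and $\ell-1+h$ \emph{absorbers}. For $s\in[\ell-1]$, the $s$-th absorber has neighbourhood $P\cup\{q_1,\dots,q_s\}$. The remaining $h$ absorbers have neighbourhood $P\cup\{q_1,\dots,q_\ell\}$. We join $q_b$ to $\bar v$ for every $v\in T_b$.

\item The \emph{second piece} selects a set $S_a$. It has vertices $y_1,\dots,y_m$ and $z_1,\dots,z_m$, and $2m-2$ absorbers. For $a\in[m]$, the $a$-th absorber has neighbourhood $\{y_a,z_a\}$. The remaining $m-2$ absorbers are adjacent to all the $y_a$ and all the $z_a$. We join $y_a$ to $\bar u$ for every $u\in S_a$.

\item The \emph{third piece} separates the different readings. It is a board $H$ with rows $w_1,\dots,w_m$ and columns $e_1,\dots,e_{m-1}$, in which $w_a$ is adjacent to $e_1,\dots,e_{a-1}$. We join $w_a$ to $z_a$ for every $a\in[m]$.
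\end{itemize}
In total we have added $6m+2\ell+2h-4$ vertices. By Fact~\ref{fact:ferrers},
\begin{equation}\label{eq:staircase}
p_H(t)=t^m,\qquad p_{H-w_a}(t)=t^{a-1}(t+1)^{m-a}.
\end{equation}

Say that a matching of $F$ is \emph{admissible} if it covers every vertex outside $H$. Let
\[
\Phi(t)=\sum_{M\text{ admissible}}(t)_{u(M)},
\]
where $u(M)$ is the number of vertices among $w_1,\dots,w_m$ that $M$ misses.

\begin{claim}\label{claim:phi}
We have
\[
\Phi(t)=h!\,2^{m-2}(m-2)!\sum_{a'=1}^m\Bigl(\sum_{a\ne a'}Y_a\Bigr)t^{a'-1}(t+1)^{m-a'}.
\]
Consequently, $\Phi$ has degree less than $m$, and it determines $Y_1,\dots,Y_m$.
\end{claim}

\begin{proof}
Consider an admissible matching. The absorbers of the first piece are matched to all but one of the vertices in $P\cup\{q_1,\dots,q_\ell\}$. The vertices of $P$ have no other neighbours, so the leftover vertex is some $q_b$, and it is matched into $G$.

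The absorbers of the second piece leave over two of the vertices $y_a,z_a$. A leftover $y_a$ must be matched into $G$, and a leftover $z_a$ must be matched to $w_a$. Since $G$ has an even number of vertices, all of which are covered, an odd number of the $y_a$ are matched into $G$. So the two leftover vertices are $y_a$ and $z_{a'}$, for some $a,a'\in[m]$.

Given $(a,a',b)$, the following parts of the matching can be chosen independently.
\begin{enumerate}
\item In the first piece, match the absorbers in order, avoiding $q_b$. The $s$-th absorber has $h+1$ options if $s<b$, and $h$ options if $b\le s\le\ell-1$. The last $h$ absorbers can be matched in $h!$ ways. This gives $h!\,(h+1)^{b-1}h^{\ell-b}$ choices.
\item In the second piece, there are no choices if $a=a'$, as the $a$-th absorber has no available neighbour. Otherwise the $a$-th and $a'$-th absorbers have one option each, the other $m-2$ absorbers among the first $m$ have two options each, and the last $m-2$ absorbers can be matched in $(m-2)!$ ways. This gives $2^{m-2}(m-2)!$ choices.
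\item There are $Z_G(S_a,T_b)$ ways to cover $y_a$, $q_b$ and the vertices of $G$.
\item The edge $z_{a'}w_{a'}$ is used, along with an arbitrary matching of $H-w_{a'}$. These contribute $p_{H-w_{a'}}(t)$ in total.
\end{enumerate}
Summing over $(a,a',b)$ and using \eqref{eq:staircase} gives the formula.

The polynomials $t^{a'-1}(t+1)^{m-a'}$ vanish to different orders at zero, so they are linearly independent. Hence $\Phi$ determines the $m$ sums $\sum_{a\ne a'}Y_a$. Adding these gives $(m-1)\sum_aY_a$, and since $m\ge2$, we recover each $Y_a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
For (1), let $W$ be the vertex set of $H$. We have seen that the part of an admissible matching inside $H$ is a matching of some $H-w_{a'}$, and this board has $m-1$ rows and $m-1$ columns. So an admissible matching $M$ misses exactly $2u(M)$ vertices of $W$. Therefore $\Phi(t)=\sum_{i=0}^{m-1}c_{2i}(F)(t)_i$, and Claim~\ref{claim:phi} applies.

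For (2), we make $F$ into a board as follows.
\begin{itemize}
\item The rows are the vertices of $G$ of positive level, the vertices of $P\cup\{q_1,\dots,q_\ell\}$, the absorbers of the second piece, and $w_1,\dots,w_m$.
\item The columns are the vertices of $G$ of negative level, the absorbers of the first piece, the vertices $y_a$ and $z_a$, and $e_1,\dots,e_{m-1}$.
\end{itemize}
Because the scheme is bipartite, the neighbours of $q_b$ in $G$ have negative level and the neighbours of $y_a$ in $G$ have positive level. So every edge joins a row to a column. There are $KL+3m+\ell+h-2$ rows, and the same number of columns.

We take $\{w_1,\dots,w_m\}$ as the distinguished set of rows. Let $U$ be the set of the other rows, and let $C$ be the set of columns outside $H$. All neighbours of $U$ lie in $C$, and $|C|=|U|+1$. So in any matching that covers $U$, exactly one column of $C$ is not matched to $U$.

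If that column is covered, then the matching is admissible, and every admissible matching arises in this way. If it is not covered, then the matching consists of a matching from $U$ into $C$ and an arbitrary matching of $H$. By \eqref{eq:staircase}, it follows that
\[
\sum_{i=0}^mc_i'(F)(t)_i=\Phi(t)+\kappa t^m,
\]
where $\kappa$ is the number of matchings from $U$ into $C$. Since $\Phi$ has degree less than $m$, the left-hand side determines $\Phi$, and Claim~\ref{claim:phi} applies again.
\end{proof}

\section{Completing the proofs}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Fix $\eps>0$ and $K\ge2$, and let $h$ be as in Lemma~\ref{lem:decode}. For large $n$, let $L$ be the largest multiple of $h$ such that $2KL(1+19\eps)+2h\le n$. Take the scheme from Lemma~\ref{lem:decode}(1).

Given a layered graph $G$, form $F$ as in Lemma~\ref{lem:gadget}(1), and then $F^+$ as in Lemma~\ref{lem:force-graph}. The number of vertices of $F^+$ does not depend on $G$, and it is at most
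\[
2KL+(6m+2\ell+2h)+6(2m-1)+2\le2KL+18m+2\ell+2h\le n.
\]
Add isolated vertices to make this number exactly $n$; this multiplies the matching polynomial by a fixed power of $x$.

Now, $\mu_{F^+}$ determines the numbers $c_i(F)$, these determine the readings on $G$, and the readings determine $G$. So different layered graphs give different matching polynomials, and the binary logarithm of the number of polynomials is at least
\[
K(K-1)L^2=\frac{1-1/K}{(1+19\eps)^2}\cdot\frac{n^2}{4}-O_{K,\eps}(n).
\]
The theorem follows, as $\eps$ can be arbitrarily small and $K$ arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boards}]
Fix $\eps$, $K$ and $h$ as before. This time let $L$ be the largest multiple of $h$ such that $KL(1+7\eps)+h\le n$, and take the scheme from Lemma~\ref{lem:decode}(2).

Given a layered board $G$, form $F$ as in Lemma~\ref{lem:gadget}(2), and then $F^+$ as in Lemma~\ref{lem:force-board}. Each side of $F^+$ has at most $KL+6m+\ell+h\le n$ vertices. We add isolated rows and columns until both sides have size $n$, which does not change the rook polynomial.

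The rook polynomial determines $p_{F^+}$, and hence in turn the numbers $c_i'(F)$, the readings, and $G$. So the binary logarithm of the number of rook polynomials is at least
\[
\frac{K(K-1)L^2}{2}=\frac{1-1/K}{(1+7\eps)^2}\cdot\frac{n^2}{2}-O_{K,\eps}(n),
\]
and we conclude as before.
\end{proof}

\end{document}
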